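\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={144mm,220mm},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\A}{\mathbf{A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\kc}{k_{\mathrm{c}}}
\newcommand{\kp}{k_{\mathrm{p}}}
\newcommand{\demph}[1]{\textbf{#1}}

\title{Zeros of the M\"obius function, without cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Leinster's comparison of the notions of M\"obius inversion for categories
contains one hard theorem: over a commutative semiring, the inverse of a
transitive matrix vanishes wherever the matrix does.  We prove it by evaluating
a single product in two ways.  The proof needs no lemmas, no adjugates, no
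determinant identities and no additive inverses.  We then deduce the
consequences for categories, over semirings of any characteristic.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In Rota's theory~\cite{Rota}, the M\"obius function $\mu(a, b)$ of a poset is
supported on the pairs $a \leq b$.  This is built into the definition, since the
zeta function is inverted inside an algebra of functions with that support.  For
a finite category $\A$, Haigh~\cite{Haig} and Leinster~\cite{ECC} proceed
differently.  They invert the matrix
\[
\zeta(a, b) = \#\A(a, b)
\]
in the algebra of \emph{all} matrices.  It then has to be proved that the
inverse $\mu$ satisfies $\mu(a, b) = 0$ when there is no map from $a$ to $b$.

This question is central to Leinster's \emph{Notions of M\"obius
inversion}~\cite{NMI}.  That paper builds three incidence algebras from a
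category, with coefficients in a rig (a commutative semiring), and compares
M\"obius inversion in them.  Once its framework is in place, most of its results
have short proofs.  The exception, which we take as its main theorem, is the
vanishing statement above (Theorem~3.5 of~\cite{NMI}), together with its general
form for matrices (Theorem~A.4):
\begin{quote}
\emph{If $Z$ is an invertible transitive matrix over a rig, then $Z_{ij} = 0$
implies $(Z^{-1})_{ij} = 0$.}
\end{quote}
Transitivity is recalled in Definition~\ref{defn:trans}.  This theorem is what
shows that two of the three notions of inversion agree on finite categories, so
that the extension of the coarse theory to infinite categories is consistent.

The difficulty is that a rig has no subtraction.  Leinster's proof splits both
the determinant and the adjugate into even and odd halves.  It transfers the
identities $\det(XY) = \det X \det Y$ and $X \operatorname{adj} X = (\det X) I$
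from rings to rigs, and combines them to reach an equation
\[
\lambda = \lambda + (Z^{-1})_{ij}.
\]
A further argument shows that this particular $\lambda$ has an additive inverse,
so that it can be cancelled.

We show that all of this can be bypassed.  We attach to each permutation
$\sigma$ a product $t(\sigma)$.  By inspection, the sum of these products over
the even permutations is $(Z^{-1})_{ij}$, and the sum over the odd permutations
is $0$.  Multiplying out the brackets shows that the two sums are equal.  There
is nothing to cancel.

The proof is in Section~\ref{sec:zeros}, and uses only the rig axioms and the
parity of permutations.  Section~\ref{sec:cats} gives the consequences for
categories.  The results of~\cite{NMI} on functoriality and on Leroux's M\"obius
categories are independent of this theorem, and are not discussed.

\paragraph*{Related work}
Over $\mathbb{Q}$, the theorem goes back to Theorem~4.1 of~\cite{ECC}, where it
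is proved by Cramer's formula; Vigneaux~\cite{Vign} develops that argument in
terms of directed graphs.  Over a commutative ring one can instead note that
$Z^{-1}$ is a polynomial in $Z$, by Cayley--Hamilton.  (For inverse-closed
subrings of matrix rings, see Szigeti and van Wyk~\cite{SzvW}.)  Neither
argument applies to rigs as it stands (Example~\ref{eg:shortcuts}).  D\'iaz
quotes the theorem as Lemma~28 of~\cite{Diaz}.  I know of no earlier proof for
general rigs other than Leinster's.

The two cases of our proof each use a known idea.  Following the cycle of a
permutation through a given index is Leinster's device, from~\cite{ECC} and
Lemma~A.3 of~\cite{NMI}.  Pairing terms by a transposition is the classical step
in the proof that determinants are multiplicative; see Zeilberger~\cite{Zeil}
for a combinatorial account.  Treating even and odd permutations separately is
also standard over rigs.  Reutenauer and Straubing~\cite{ReSt} did so to prove
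that $ZW = I$ implies $WZ = I$.  Closest in spirit to our argument is Lemma~8 of
Gu, Qi and Cheng~\cite{GQC}, where a parity-split adjugate identity is evaluated
at a product known to be diagonal; they credit that mechanism to~\cite{ReSt} and
to Shitov~\cite{Shit}.  None of these results is assumed below.  The
contribution here is the choice of $t(\sigma)$, which removes the need for the
determinant identities and for the cancellation.

\paragraph*{Notation}
Throughout, $k$ is a \demph{rig}: it has commutative, associative, unital
operations $+$ and $\cdot$, with $x(y + z) = xy + xz$ and $0x = 0$.  Empty sums
are $0$ and empty products are $1$.  We put $[n] = \{1, \ldots, n\}$ and write
$S_n$ for its group of permutations.

\section{Zeros of an inverse matrix}
\label{sec:zeros}

Let $Z$ be an $n \times n$ matrix over $k$.  A \demph{path} from $i$ to $j$ is a
sequence $i = i_0, i_1, \ldots, i_p = j$ in $[n]$, where $p \geq 0$.  Its
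\demph{weight} is $Z_{i_0 i_1} Z_{i_1 i_2} \cdots Z_{i_{p-1} i_p}$.

\begin{defn}[Definition~A.1 of~\cite{NMI}] \label{defn:trans}
The matrix $Z$ is \demph{transitive} if, whenever $Z_{ij} = 0$, every path from
$i$ to $j$ has weight $0$.
\end{defn}

The argument concerns one pair $(i, j)$ at a time, and we state the theorem
accordingly.

\begin{thm} \label{thm:main}
Let $Z$ and $W$ be $n \times n$ matrices over $k$ with $ZW = I$, and let
$i, j \in [n]$.  If every path from $i$ to $j$ has weight $0$ in $Z$, then
$W_{ij} = 0$.
\end{thm}

\begin{proof}
For $\sigma \in S_n$, put
\[
t(\sigma) = W_{i, \sigma(j)} \prod_{r \neq j} (ZW)_{r, \sigma(r)}.
\]
Since $ZW = I$, we have $t(\id) = W_{ij}$.  Every other $\sigma$ moves some
$r \neq j$, and so has $t(\sigma) = 0$.  The theorem therefore says that
\begin{equation} \label{eq:balance}
\sum_{\sigma \text{ even}} t(\sigma) = \sum_{\sigma \text{ odd}} t(\sigma).
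\end{equation}
Multiplying out the definition of $t(\sigma)$ gives
\[
t(\sigma)
=
\sum_f \
\underbrace{\prod_{r \neq j} Z_{r, f(r)}}_{z(f)} \
\underbrace{\prod_{r \in [n]} W_{f(r), \sigma(r)}}_{w(f, \sigma)},
\]
where $f$ runs over all functions $[n] \to [n]$ with $f(j) = i$.  We check that
each $f$ contributes equally to the two sides of~\eqref{eq:balance}.

If $f$ is injective, it is a permutation, and its cycle through $j$ gives a path
$i, f(i), \ldots, f^p(i) = j$ with no repeated index.  The weight of this path
is a factor of $z(f)$.  Hence $z(f) = 0$, and $f$ contributes $0$ to both sides.

If $f$ is not injective, choose a transposition $\tau$ exchanging two indices at
which $f$ takes the same value.  Then $w(f, \sigma\tau) = w(f, \sigma)$, and
$\sigma \mapsto \sigma\tau$ is a bijection from the even permutations to the odd
ones.  So $f$ contributes the same terms to both sides.
\end{proof}

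Taking $W = Z^{-1}$ gives Theorem~A.4 of~\cite{NMI} in full:

\begin{cor}[Leinster] \label{cor:trans}
Let $Z$ be an invertible transitive matrix over a rig.  If $Z_{ij} = 0$ then
$(Z^{-1})_{ij} = 0$. \qed
\end{cor}

The case $i = j$ needs no separate treatment: the path in the proof then has
$p = 0$, and the hypothesis says that its weight $1$ is equal to $0$.

\begin{example}
Take $n = 2$, $i = 1$ and $j = 2$.  The two sides of~\eqref{eq:balance} are
\[
W_{12} (Z_{11} W_{11} + Z_{12} W_{21}) = W_{12} \cdot 1,
\qquad
W_{11} (Z_{11} W_{12} + Z_{12} W_{22}) = W_{11} \cdot 0.
\]
Their first terms, from the constant function $f$, are equal.  Their second
terms, from the injective $f$, vanish because $Z_{12} = 0$.
\end{example}

The product $t(\sigma)$ comes from Cramer's rule.  Let $X$ be $Z$ with its $j$th
row replaced by the $i$th row of $I$.  Then $XW$ is $I$ with its $j$th row
replaced by the $i$th row of $W$, and the two sides of~\eqref{eq:balance} are
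the even and odd halves of $\det(XW)$.  Both halves can be read off exactly,
which is not true of $\det Z$ or $\det W$.  This is why no unknown common
summand $\lambda$ has to be removed at the end.

\begin{example} \label{eg:shortcuts}
Three natural shortcuts are unavailable in this generality.
\begin{enumerate}
\item One cannot embed $k$ in a ring.  If $1 + 1 = 1$ in $k$, then the only ring
receiving a homomorphism from $k$ is the zero ring.

\item The inverse need not be a polynomial in $Z$.  Over the nonnegative
rationals, every polynomial $q$ has $q(1) \leq q(2)$, so none sends
$\operatorname{diag}(1, 2)$ to its inverse.

\item A transitive matrix with zeros need not be block triangular, however the
indices are ordered.  Over $\mathbb{Z}/4\mathbb{Z}$, the matrix
\[
\begin{pmatrix} 1 & 2 & 0 \\ 0 & 1 & 2 \\ 2 & 0 & 1 \end{pmatrix}
\]
is transitive and is its own inverse, but its nonzero off-diagonal entries form
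a cycle through all three indices.
\end{enumerate}
\end{example}

\section{M\"obius inversion for categories}
\label{sec:cats}

We now return to categories, using the terminology of~\cite{NMI}.  A category
$\A$ is \demph{patch-finite} if its hom-sets are finite and, for all objects $a$
and $b$, only finitely many objects $c$ admit maps $a \to c \to b$.  The algebra
$\kp\A$ then consists of the $k$-valued functions on pairs of objects that
vanish at $(a, b)$ whenever $\A(a, b) = \emptyset$, under matrix multiplication.
It contains the \demph{coarse zeta function} $\zeta(a, b) = \#\A(a, b) \cdot 1$.
When $\A$ is finite, $\kp\A$ is a subalgebra of the algebra $\kc\A$ of all
matrices indexed by the objects.

\begin{thm} \label{thm:cats}
Let $\A$ be a finite category, and suppose that $\zeta$ has an inverse $\mu$ in
$\kc\A$.  Then $\mu(a, b) = 0$ whenever $\A(a, b) = \emptyset$.  Hence $\zeta$
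is invertible in $\kc\A$ if and only if it is invertible in $\kp\A$.
\end{thm}

\begin{proof}
Suppose that $\A(a, b) = \emptyset$, and let $a = a_0, \ldots, a_p = b$ be
objects.  Some $\A(a_{q-1}, a_q)$ is empty, since otherwise composition would
give a map $a \to b$.  So every path from $a$ to $b$ has weight $0$ in $\zeta$,
and Theorem~\ref{thm:main} gives $\mu(a, b) = 0$.  Thus $\mu \in \kp\A$.
Conversely, an inverse in the subalgebra $\kp\A$ is an inverse in $\kc\A$.
\end{proof}

Section~3 of~\cite{NMI} assumes that $k$ has characteristic zero, meaning that
$m \cdot 1 \neq 0$ for all $m \geq 1$.  Then $\zeta(a, b) = 0$ if and only if
$\A(a, b) = \emptyset$, and Theorem~\ref{thm:cats} becomes Theorem~3.5 and
Corollary~3.6 of~\cite{NMI}.  As stated here, it holds in every characteristic.

To complete the comparison, we recall how the third notion of inversion fits in.
Write $\delta(f) = 1$ if the map $f$ is an identity, and $\delta(f) = 0$
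otherwise.  A \demph{fine M\"obius function} for a patch-finite category is a
$k$-valued function $\mu$ on its maps such that
\[
\sum_{hg = f} \mu(g) = \delta(f) = \sum_{hg = f} \mu(h)
\]
for all $f$, the sums being over the pairs $(g, h)$ with composite $f$
\cite{CLL, Haig}.  The next result is due to Haigh~\cite{Haig} for finite
categories, and is Theorem~3.9 of~\cite{NMI} in general.  Its proof is the
direct calculation mentioned in~\cite{NMI}, and is not new.

\begin{propn}[Haigh, Leinster] \label{propn:comparison}
Let $\A$ be a patch-finite category with a fine M\"obius function $\mu$.  Then
$\zeta$ is invertible in $\kp\A$, with inverse
$\mu(a, b) = \sum_{f \in \A(a, b)} \mu(f)$.
\end{propn}

\begin{proof}
This function lies in $\kp\A$.  Grouping the diagrams
$a \xrightarrow{g} c \xrightarrow{h} b$ first by $c$ and then by their
composite,
\[
\sum_c \mu(a, c)\, \zeta(c, b)
=
\sum_{f \in \A(a, b)} \ \sum_{hg = f} \mu(g)
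=
\sum_{f \in \A(a, b)} \delta(f),
\]
which is $1$ if $a = b$ and $0$ otherwise.  The product in the other order is
dual.
\end{proof}

So for every finite category $\A$ and every rig $k$,
\[
\A \text{ has a fine M\"obius function}
\ \Longrightarrow\
\zeta \text{ is invertible in } \kp\A
\ \Longleftrightarrow\
\zeta \text{ is invertible in } \kc\A.
\]

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}
\small

\bibitem{CLL}
M.~Content, F.~Lemay and P.~Leroux.
Cat\'egories de M\"obius et fonctorialit\'es: un cadre g\'en\'eral pour
l'inversion de M\"obius.
\emph{J. Combin. Theory Ser. A} 28 (1980), 169--190.

\bibitem{Diaz}
R.~D\'iaz.
On the categorification of the M\"obius function.
arXiv:1402.2131, 2014.

\bibitem{GQC}
S.~Gu, W.~Qi and Y.~Cheng.
Transpose symmetry of injectivity over commutative semirings.
arXiv:2608.16205, 2026.

\bibitem{Haig}
J.~Haigh.
On the M\"obius algebra and the Grothendieck ring of a finite category.
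\emph{J. London Math. Soc. (2)} 21 (1980), 81--92.

\bibitem{ECC}
T.~Leinster.
The Euler characteristic of a category.
\emph{Doc. Math.} 13 (2008), 21--49.

\bibitem{NMI}
T.~Leinster.
Notions of M\"obius inversion.
arXiv:1201.0413, 2012.

\bibitem{ReSt}
C.~Reutenauer and H.~Straubing.
Inversion of matrices over a commutative semiring.
\emph{J. Algebra} 88 (1984), 350--360.

\bibitem{Rota}
G.-C.~Rota.
On the foundations of combinatorial theory I: theory of M\"obius functions.
\emph{Z. Wahrscheinlichkeitstheorie Verw. Gebiete} 2 (1964), 340--368.

\bibitem{Shit}
Y.~Shitov.
Easy matrix inversion in semirings.
Preprint, 2025; cited here as reported in~\cite{GQC}.

\bibitem{SzvW}
J.~Szigeti and L.~van Wyk.
Subrings which are closed with respect to taking the inverse.
arXiv:0707.0447, 2007.

\bibitem{Vign}
J.~P.~Vigneaux.
A combinatorial approach to categorical M\"obius inversion and pseudoinversion.
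arXiv:2407.14647, 2024.

\bibitem{Zeil}
D.~Zeilberger.
A combinatorial approach to matrix algebra.
\emph{Discrete Math.} 56 (1985), 61--72.

\end{thebibliography}

\end{document}
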